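\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\leftrightarrow}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Piv}{Piv}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Slope bounds and differentiability of the Kert\'esz line\\ for the random-cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
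The Kert\'esz line is the percolation threshold of the lattice edges in the random-cluster model on $\Z^d$ with an external field. Hansen and Klausen proved that it is strictly monotone and continuous. We strengthen both conclusions. For all $d\ge2$ and $q>1$ we bound its slope from both sides. The lower bound is uniform down to zero field and gives $h_c(p)\le C(p_c-p)$, in place of the known bound of order $\sqrt{p_c-p}$. The exponent $1$ cannot be improved in general. For $d=2$ we prove that the line is continuously differentiable wherever the influence of a boundary at distance $n$ is $o(n^{-2})$. This covers all positive fields for the Ising model, and all large fields for every $q$.
\end{abstract}

\section{Introduction}
An external field enters the random-cluster model \cite{Gri06} through a ghost vertex $\g$ joined to every site. The lattice edges still undergo a percolation transition, whose location is called the Kert\'esz line \cite{Ker}. For the Ising model the free energy is analytic across this line. Its regularity therefore cannot be read off from thermodynamics.

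For large $q$ and small field, the line coincides with a first order transition \cite{BGLRS}. Ruiz and Wouts \cite{RW} located it for large fields up to an additive constant in $h$, and Camia, Jiang and Newman \cite{CJN} studied where the critical field is positive and finite. Hansen and Klausen \cite{HK} proved strict monotonicity in all parameters, and continuity, using differential inequalities in the tradition of \cite{AG,Gri95}. Such inequalities give local Lipschitz bounds (see also \cite{HM} for another model), but those of \cite{HK} degenerate as $h\to0$, and they do not produce a tangent. A tangent cannot be taken for granted: on the complete graph the line has a cusp for every $q>2$ \cite{BGRW}.

\subsection*{Organisation of the paper and main results}
We use the normalisation of \cite{HK}. Lattice edges have parameter $p$, ghost edges have parameter $p_h=1-\exp(-\frac q{q-1}h)$, and clusters have weight $q$. The critical values of $p$ and $h$ are $p_c(q,h)$ and $h_c(p,q)$. It is convenient to set
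\[
t=1-p_h\in[0,1],\qquad p_K(q,t)=p_c(q,h).
\]
Thus $t=1$ is zero field, and $p_K(q,0)=p_K(1,t)=p_B$ is the threshold of Bernoulli percolation. After the preliminaries, Section \ref{sec:slope} proves a quantitative form of \cite[Theorem 1.1]{HK}.

\begin{theorem}\label{thm:slope}
Let $d\ge2$ and $q_0>1$. There is $c=c(d,q_0)>0$ such that, for $1\le q\le q'\le q_0$ and $0\le t\le t'\le1$,
\begin{align*}
c\,(q-1)(t'-t)&\le p_K(q,t')-p_K(q,t)\le\frac{q-1}2\log\frac{1-t}{1-t'},\\
c\,t\,(q'-q)&\le p_K(q',t)-p_K(q,t)\le\frac t2\,(q'-q),
\end{align*}
where the first upper bound is asserted for $t'<1$.
\end{theorem}

The two sides match up to constants, except in the first line as $t'\to1$. The main point is that the first lower bound survives in this limit.

\begin{corollary}\label{cor:lip}
Let $d\ge2$, $q>1$ and $\eps>0$. Then $p\mapsto h_c(p,q)$ is Lipschitz on $[p_B+\eps,1)$. In particular, $h_c(p,q)\le C\,(p_c(q,0)-p)$ for $p_B+\eps\le p\le p_c(q,0)$.
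\end{corollary}
\begin{proof}
Let $t(p)=\min(1,\inf\{t:p_K(q,t)\ge p\})$, so that $h_c=-\frac{q-1}q\log t(p)$. The first lower bound makes $t(p)$ Lipschitz. The first upper bound keeps it away from $0$ when $p\ge p_B+\eps$.
\end{proof}

The upper bound in \cite{HK} is of order $\sqrt{p_c(q,0)-p}$. For large $q$ the linear bound has the right order (Remark \ref{rem:opt}).

Sections \ref{sec:mix}--\ref{sec:diff} concern the plane. Let $\Delta(n)$ be the difference between the wired and the free probability, in $[-n,n]^2$, that a given lattice edge at the origin is open. Put
\[
\mathcal O=\Big\{(q,t)\in[1,\infty)\times[0,1):\ \liminf_{n\to\infty}n^2\Delta(n)=0\text{ at }p=p_K(q,t)\Big\}.
\]

\begin{theorem}\label{thm:C1}
Let $d=2$. The set $\mathcal O$ is relatively open, and $p_K$ is continuously differentiable on $\mathcal O$. Moreover, $\mathcal O$ contains $\{2\}\times[0,1)$ and $\{qt\le\eps_0\}$, where $\eps_0>0$ is an absolute constant.
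\end{theorem}

Derivatives at $q=1$ and $t=0$ are one-sided. By Theorem \ref{thm:slope}, neither partial derivative vanishes when $q>1$ and $t>0$. Hence, on this part of $\mathcal O$, all six maps in \cite[Theorem 1.1]{HK} are $C^1$ with non-zero derivative. We single out two consequences. The second replaces the two asymptotes of \cite{RW} by a single one.

\begin{corollary}\label{cor:Ising}
Let $d=2$.
\begin{enumerate}
\item[i)] For the Ising model, $h\mapsto p_c(2,h)$ is a $C^1$ diffeomorphism of $(0,\infty)$ onto its image, with strictly negative derivative.
\item[ii)] There is $\lambda>0$, independent of $q$, such that for every $q>1$,
\[
p_c(q,h)=\tfrac12+(\lambda+o(1))(q-1)e^{-qh/(q-1)}\qquad\text{as }h\to\infty.
\]
\end{enumerate}
\end{corollary}

To prove Theorem \ref{thm:C1}, we approximate the critical surface by level sets of the mean cluster size. Their slopes are averages over the configuration seen from a pivotal box, and we show that this configuration has a unique limit law. For Bernoulli percolation, limits of this type go back to Kesten \cite{Kes86} and, for four arms, to Garban, Pete and Schramm \cite{GPS}. Comparing perturbations by their effect near pivotal points is also the idea of \cite{Bef}. The separation of arms is Kesten's method \cite{Kes87,Nol}, adapted to Ising site percolation in \cite{HTZ}. We prove the version needed here.

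We do not obtain differentiability for all $q$ and $d$. Section \ref{sec:out} describes what is left open.

\section{Preliminaries}
Let $\Lambda_n=[-n,n]^d$, let $\E_n$ be the set of lattice edges in $\Lambda_n$, and let $\F_n$ be the $\sigma$-algebra generated by the other lattice edges. Unless the ghost is mentioned, configurations, clusters and connections involve lattice edges only. An event is \emph{local} if it depends on finitely many edges.

\subsection*{The marginal on the lattice edges}
Put $w(k)=1+(q-1)t^k$ and $w(\infty)=1$. Let $F$ be a finite set of edges and $\psi$ a configuration outside $F$. Summing over the ghost edges gives the measure
\[
\phi^\psi_F[\omega]\ \propto\ \Big(\frac p{1-p}\Big)^{|\omega|}\prod_C w(|C|),\qquad\omega\in\{0,1\}^F,
\]
where $C$ runs over the clusters of $\omega\cup\psi$ that touch $F$, and $|C|$ counts vertices. The free measure $\phi^0_F$ has $\psi\equiv0$. In the wired measure $\phi^1_F$, all vertices incident to both $F$ and its complement are regarded as part of one infinite cluster. Given $\omega$, a finite cluster $C$ is not joined to $\g$ with probability $qt^{|C|}/w(|C|)$.

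Given the other edges, the odds that an edge is open are $\rho\,p/(1-p)$. Here $\rho=1$ if its endpoints are already connected, and $\rho=w(a+b)/(w(a)w(b))$ if they lie in different clusters of sizes $a$ and $b$. The last ratio increases in $a$ and $b$, and
\begin{equation}\label{eq:rho}
\max(q^{-1},w(1)^{-2})\le\rho\le1.
\end{equation}
So the measures have finite energy and are monotonic, that is, they satisfy the FKG lattice condition. They increase with the boundary condition, and they have the domain Markov property; see \cite[Appendix]{RW} and \cite[Chapter 2]{Gri06}. The same holds for the measure including the ghost edges. If $\mathcal G$ is generated by a set of edges, and $\phi[X|\mathcal G]$ and $\phi[Y|\mathcal G]$ are increasing, then FKG gives
\begin{equation}\label{eq:cov}
\Cov(X,Y)\ge\phi\big[\Cov(X,Y\mid\mathcal G)\big].
\end{equation}
This applies in particular to increasing $X$ and $Y$.

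\subsection*{Results from the literature}
\begin{enumerate}
\item[(A)] \cite[Theorem 1.1]{DRT}. Let $\mu$ be a monotonic measure on finitely many edges, and let a decision tree determine the increasing event $A$. If the tree queries $e$ with probability $\delta_e$, then $\mu[A](1-\mu[A])\le\sum_e\delta_e\Cov(\omega_e,\id_A)$.
\item[(B)] \cite[Theorem 1]{KST}. For each $a\ge1$ there is a homeomorphism $\Psi_a$ of $[0,1]$ with the following property. Under any positively associated bond percolation measure on $\Z^2$ that is invariant under the lattice symmetries, if $[-an,an]\times[-n,n]$ is crossed in the short direction with probability $s$, then it is crossed in the long direction with probability at least $\Psi_a(s)$.
\item[(C)] For the Ising model in $\Lambda_n$, the difference $\langle\sigma_0\rangle^+-\langle\sigma_0\rangle^-$ in any external field is at most its value in zero field \cite[Theorem 1.1]{DSS}. For $\beta<\beta_c$, the latter decays exponentially in $n$ \cite{ABF}.
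\end{enumerate}

\section{Quantitative strict monotonicity}\label{sec:slope}
Let $F$ be the set of edges with an endpoint in $\Lambda_{n-1}$, let $\phi=\phi^1_F$, and let $A=\{0\cc\partial\Lambda_n\}$. As usual, $\phi[A]$ converges to the percolation probability as $n\to\infty$. Write
\[
D=p(1-p)\,\partial_p\phi[A]=\Cov(|\omega|,\id_A),\qquad\kappa=\frac{(1-p)^{2d}}{4dq}.
\]

\begin{proposition}\label{prop:diff}
For $p,t\in(0,1)$ and $q\ge1$,
\[
\kappa(q-1)D\le-\partial_t\phi[A]\le\frac{2(q-1)}{1-t}D,\qquad\kappa tD\le-\partial_q\phi[A]\le2tD.
\]
\end{proposition}
\begin{proof}
The function $g(k)=t^k/w(k)$ is decreasing, and $t/q\le g(1)\le t$. With sums over finite clusters,
\[
\partial_t\phi[A]=\frac{q-1}t\Cov\Big(\sum_C|C|g(|C|),\id_A\Big),\qquad
\partial_q\phi[A]=\Cov\Big(\sum_Cg(|C|),\id_A\Big).
\]
Since $kg(k)\le t/(1-t)$, opening an edge lowers the first sum by at most $2t/(1-t)$. It lowers the second by at most $2t$. Adding these multiples of $|\omega|$ gives increasing functions, so FKG yields both upper bounds.

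Let $\mathcal I_x$ be the event that $x\in\Lambda_{n-1}$ is isolated. The function $\sum_Cg(|C|)-\frac12g(1)\sum_x\id_{\mathcal I_x}$ is decreasing, because an edge that attaches an isolated vertex lowers the first sum by at least $g(1)$. For an edge $e$ at $x$, monotonicity gives $\phi[A|\mathcal I_x]\le\phi[A|\omega_e=0]$, whence
\[
-\Cov(\id_{\mathcal I_x},\id_A)\ge\phi[\mathcal I_x|\omega_e=0]\Cov(\omega_e,\id_A)\ge(1-p)^{2d}\Cov(\omega_e,\id_A).
\]
Summing over $e$ proves the lower bound on $-\partial_q\phi[A]$.

For the last bound we restore the ghost edges and identify the boundary with $\g$. Let $K$ be the cluster of $\g$, and let $Y_x=\id_{x\in K}$. As $A$ depends only on lattice edges,
\begin{equation}\label{eq:M}
-\partial_t\phi[A]=\frac{q-1}{qt}M,\qquad M=\sum_x\Cov(Y_x,\id_A).
\end{equation}
We compare $D$ with $M$ in three steps. Fix a lattice edge $e=xy$ with $x\in\Lambda_{n-1}$.

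\emph{Edges outside $K$.} Given $K$, the edges disjoint from it follow a free random-cluster measure without field. So $\phi[\omega_e(1-Y_x)|K]$ is a decreasing function of the configuration. Since $K$ determines $A$, FKG gives
\[
\Cov(\omega_e,\id_A)\le\Cov(\omega_eY_x,\id_A).
\]

\emph{Edges in $K$.} Let $X=Y_x+Y_y-\omega_eY_x$. If zero, one or two endpoints of $e$ are connected to $\g$ without using $e$, then $X$ equals $0$, $1$ or $2-\omega_e$ respectively. Its conditional mean given the other edges is thus $0$, $1$ or $2-p$, which is increasing. Its conditional covariance with $\id_A$ is $-p(1-p)$ if we are in the third case and $e$ is pivotal, and is zero otherwise. By \eqref{eq:cov},
\[
\Cov(\omega_eY_x,\id_A)\le\Cov(Y_x+Y_y,\id_A)+\phi[e\text{ is open and pivotal for }A].
\]

\emph{Pivotal edges.} Let $\mathcal G$ be generated by all edges except the $2d+1$ edges at $x$. Let $B\in\mathcal G$ be the event that $A$ fails when these are closed. On $A\cap B$, the vertex $x$ is connected to the boundary, so $Y_x=1$. Hence, on $B$,
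\[
\Cov(Y_x,\id_A|\mathcal G)=\phi[A|\mathcal G]\,\phi[Y_x=0|\mathcal G]\ge t(1-p)^{2d}\phi[A|\mathcal G].
\]
Off $B$ the conditional covariance is non-negative. If $e$ is open and pivotal, then $A\cap B$ occurs. So \eqref{eq:cov} bounds the probability of this event by $t^{-1}(1-p)^{-2d}\Cov(Y_x,\id_A)$.

Summing over $e$ gives $D\le4d\,t^{-1}(1-p)^{-2d}M$. Together with \eqref{eq:M}, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
By Proposition \ref{prop:diff} and $p(1-p)\le\frac14$, the probability $\phi[A]$ is non-decreasing along
\[
s\mapsto\Big(p+\tfrac{q-1}2\log\tfrac{1-t}{1-s},\,q,\,s\Big)\qquad\text{and}\qquad s\mapsto\big(p+\tfrac t2(s-q),\,s,\,t\big).
\]
This holds for every $n$, so percolation is preserved along these curves. The upper bounds follow.

Choose $c\le p_B/(2q_0)$ such that $c\le\kappa p(1-p)$ whenever $q\le q_0$ and $p_B/2\le p\le(1+p_K(q_0,1))/2$. In this range, $\phi[A]$ does not decrease if we lower $t$ at unit speed and $p$ at speed $c(q-1)$, or $q$ at unit speed and $p$ at speed $ct$. Starting just above $p_K(q,t')$, respectively $p_K(q',t)$, gives the lower bounds. The values $t\in\{0,1\}$ are included because $\phi[A]$ is continuous on $0\le t\le1$.
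\end{proof}

\begin{remark}\label{rem:opt}
\normalfont For large integer $q$ and small $h$, the edge density jumps from below $\frac14$ to above $\frac34$ across the Kert\'esz line \cite[Theorem 1 and (13)--(14)]{BGLRS}. The pressure is convex in $b=\log\frac p{1-p}$ and $H=-\log t$. Its $b$-derivative is $d$ times the edge density, and its $H$-derivative varies by at most $1$. Monotonicity of the gradient, applied just above the line at $H$ and just below it at $0$, gives $b_c(0)-b_c(H)\le2H/d$. So $h_c(p,q)$ is of exact order $p_c(q,0)-p$ in this case.
\end{remark}

\section{Mixing and crossing estimates}\label{sec:mix}
From now on $d=2$ and $z=(p,q,t)\in(0,1)\times[1,\infty)\times[0,1)$. Let $\mathcal M$ be the set of $z$ with $\liminf n^2\Delta(n)=0$. The next lemma is a finite-size criterion in the spirit of \cite{MO}.

\begin{lemma}\label{lem:mix}
The set $\mathcal M$ is relatively open, and $\Delta(n)\le Ce^{-c\sqrt n}$ locally uniformly on $\mathcal M$. It contains all $z$ with $qt\le\eps_0$, and all $z$ with $q=2$ and $p<p_c(2,0)$.
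\end{lemma}
\begin{proof}
Suppose that $\psi$ and $\psi'$ agree on $\E_{n+k}\setminus\E_n$. The weights they define on $\E_n$ differ only through at most $8n$ clusters, each with at least $k$ vertices. Hence
\begin{equation}\label{eq:TV}
d_{\rm TV}(\phi^\psi_{\E_n},\phi^{\psi'}_{\E_n})\le8n(q-1)t^k.
\end{equation}
In an increasing coupling of $\phi^0_{\E_{4n}}$ and $\phi^1_{\E_{4n}}$, the configurations differ on $\E_{2n}$ with probability at most $40n^2\Delta(n)$. Conditioning both outside $\E_n$ gives
\[
\Delta(4n)\le40n^2\Delta(n)^2+8n(q-1)t^n.
\]
So $b_n=640n^2\Delta(n)$ satisfies $b_{4n}\le b_n^2+C_1(q-1)n^3t^n$ with an absolute constant $C_1$. Suppose that, for some $m$,
\[
b_m<\tfrac14\qquad\text{and}\qquad C_1(q-1)(4^km)^3t^{4^km}\le2^{-2^{k+1}-2}\quad\text{for all }k\ge0.
\]
Then $b_{4^km}\le2^{-2^k-1}$ by induction. As $\Delta$ is non-increasing, this gives the stated decay. The first condition is open in $z$, and the second holds locally uniformly for large $m$. This proves the first assertion.

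By \eqref{eq:rho}, $\Delta(1)\le2(q-1)t$. So both conditions hold with $m=1$ if $qt$ is small enough. For $q=2$, the Edwards--Sokal coupling shows that $xy$ is open with $p$ times the probability that $\sigma_x=\sigma_y$. The free and wired spin measures both lie between those with minus and plus boundary conditions. Hence $\Delta(n)$ decays exponentially by (C).
\end{proof}

On $\mathcal M$ there is thus a unique infinite-volume measure $\phi=\phi_z$. It is invariant under the lattice symmetries and weakly continuous in $z$. By \eqref{eq:TV}, its conditional law on a finite set $F$ is $\phi^\omega_F$, which is continuous in $(z,\omega)$. If $A$ depends on $j$ edges and $F$ contains all edges within distance $k$ of them, an increasing coupling shows that, for every boundary condition $\xi$,
\begin{equation}\label{eq:mix}
|\phi^\xi_F[A]-\phi[A]|\le Cje^{-c\sqrt k}.
\end{equation}

Theorem \ref{thm:slope} shows that $p_K$ is continuous for $t<1$, and that $p_K(2,t)<p_c(2,0)$. So Lemma \ref{lem:mix} already proves the assertions about the set $\mathcal O$ in Theorem \ref{thm:C1}. Fix a non-degenerate compact rectangle $V\subset\mathcal O$, and $\eps_1>0$ such that
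\[
U=\{(p,y):y\in V,\ |p-p_K(y)|\le\eps_1\}\subset\mathcal M.
\]
Let $U^-$ be the part of $U$ where $p<p_K(y)$. Fix $z_0=(p_K(y_0),y_0)$ with $y_0\in V$. Constants are uniform on $U$, and $z\to z_0$ always means within $U^-$. Put $\theta_k=\phi[0\cc\partial\Lambda_k]$ and $\chi=\phi[|C_0|]$, where $C_0$ is the cluster of the origin. A \emph{dual path} is a path in the dual lattice that crosses only closed edges.

\begin{lemma}\label{lem:RSW}
For each non-percolating $z\in U$ there is $L=L(z)\in[1,\infty]$ with the following properties.
\begin{enumerate}
\item[i)] An $an\times n$ rectangle is crossed lengthwise by a dual path with probability at least $c(a)>0$. The same holds for open paths if $n\le L$.
\item[ii)] $\theta_k\le Ck^{-c}$ and $\theta_k\le Ce^{-ck/L}$.
\item[iii)] There is no percolation at $z_0$, and $L(z_0)=\infty$. Both $L$ and $\chi$ tend to infinity as $z\to z_0$.
\end{enumerate}
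\end{lemma}
\begin{proof}
Let $a_n$ and $a^*_n$ be the probabilities of an open, respectively dual, path from $\Lambda_n$ to $\partial\Lambda_{2n}$. By \eqref{eq:mix}, conditioning on $\F_{3n}$ changes them by $o(1)$. A path reaching distance $k$ crosses such an annulus around each box in a chain of $ck/n$ boxes from a grid of mesh $2n$. A fixed proportion of these boxes are at mutual distance at least $7n$. Counting chains, we find $\alpha>0$ and $n_1$ such that $a_n<\alpha$ for some $n\ge n_1$ implies $\theta_k\le Ce^{-ck/n}$. In the same way, $a_n^*<\alpha$ implies exponential decay for dual paths, and hence percolation.

Let $L=\inf\{n\ge n_1:a_n<\alpha\}$. Without percolation, $a^*_n\ge\alpha$ for all $n\ge n_1$. A crossing of an annulus crosses one of four rectangles in the short direction, so (B) and FKG give i). Finite energy handles $n<n_1$. Dual circuits in dyadic annuli, together with \eqref{eq:mix}, give $\theta_k\le Ck^{-c}$.

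This last bound passes to the limit $z\to z_0$, so $z_0$ does not percolate. If $L(z_0)$ were finite, there would be exponential decay slightly above $p_K(y_0)$, which is impossible. Continuity of $a_n$ now gives $L\to\infty$. Finally, $\chi\ge\sum_n\theta_n\ge\sum_{n_1\le n<L}\alpha/(8n)$.
\end{proof}

Let $e_1,e_2$ be the edges from the origin in the positive directions, and define
\[
f^p=\frac{\omega_{e_1}+\omega_{e_2}}{p(1-p)},\qquad f^q=\frac{t^{|C_0|}}{|C_0|\,w(|C_0|)},\qquad f^t=\frac{(q-1)t^{|C_0|-1}}{w(|C_0|)}.
\]
These functions are bounded and continuous in $(z,\omega)$. Each is within $Ce^{-cn}$ of a function of the edges in $\E_n$.

\begin{lemma}\label{lem:chi}
On $U^-$, the length $L$ is finite, $\chi$ is finite and $C^1$, and
\begin{equation}\label{eq:dchi}
\partial_i\chi=\sum_{u,v\in\Z^2}\Cov(f^i,\id_{u\cc v}),\qquad i\in\{p,q,t\}.
\end{equation}
Moreover, $\partial_p\chi>0$, and $\partial_p\chi/\chi\to\infty$ as $z\to z_0$.
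\end{lemma}
\begin{proof}
Write $f^i_x$ for the translate of $f^i$ by $x$. If $A$ depends on $\E_n$, then
\begin{equation}\label{eq:local}
\partial_i\phi[A]=\sum_x\Cov(f^i_x,\id_A),\qquad\sum_x|\Cov(f^i_x,\id_A)|\le Cn^2\phi[A]+Ce^{-c\sqrt n}.
\end{equation}
Indeed, the identity holds for $\phi^0_{\E_N}$, with $x\in\Lambda_N$. By \eqref{eq:mix}, the terms with $|x|\ge4n$ are at most $Ce^{-c\sqrt{|x|}}$, uniformly in $N$ and $z$. So we may let $N\to\infty$.

Suppose that $z$ does not percolate and that $v_1=|v|_\infty=k\ge1$. Let $A=\{0\cc v\text{ in }\Lambda_n\}$. As in \cite{DRT}, we determine $A$ by exploring the clusters in $\Lambda_n$ that meet the line $\{x_1=j\}$. Averaged over $1\le j\le k$, each edge is queried with probability at most $Ck^{-c}$, by Lemma \ref{lem:RSW}. Also $1-\phi[A]\ge c$. Hence (A) gives $\partial_p\log\phi[A]\ge ck^c$. Integrating and letting $n\to\infty$, we get, for all $v$ by symmetry,
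\begin{equation}\label{eq:sharp}
\phi_{p,y}[0\cc v]\le e^{-c(p'-p)|v|^c}\phi_{p',y}[0\cc v],\qquad p<p'\le p_K(y).
\end{equation}
Thus $\theta_n$ decays faster than any power, locally uniformly on $U^-$. In particular, $L$ and $\chi$ are finite.

Write $\chi$ as the sum, over $n$ and $v\in\Lambda_n$, of the probability that $C_0$ contains $v$ and has radius $n$. By \eqref{eq:local}, the differentiated series converges absolutely and locally uniformly. Translation invariance then gives \eqref{eq:dchi}. Finally, \eqref{eq:sharp} implies $\partial_p\chi\ge cR^c(\chi-|\Lambda_R|)$ for every $R$, as well as $\partial_p\chi>0$. The last claim follows since $\chi\to\infty$.
\end{proof}

Let $N_{r,R}$ be the number of clusters of $\omega\cap(\E_R\setminus\E_r)$ that meet both $\Lambda_r$ and $\partial\Lambda_R$.

\begin{lemma}\label{lem:N}
If $z\in U$ does not percolate and $R\ge2r$, then $\phi[N_{r,R}\ge k+1]\le(r/R)^c\,\phi[N_{r,R}\ge k]$.
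\end{lemma}
\begin{proof}
Reveal the clusters of the vertices of $\partial\Lambda_r$ in the annulus one at a time, until $k$ crossing clusters have been found. All revealed edges adjacent to the unexplored part are closed. So this part is dominated by $\phi^1_{\E_R\setminus\E_r}$. Under that measure, dual circuits in dyadic annuli bound the probability of a crossing by $(r/R)^c$.
\end{proof}

\section{Separation of arms}\label{sec:sep}
In this section $z\in U$ does not percolate, and $r\le L(z)$ is a large power of $2$. We ignore rounding, and we do not display the shift by half a lattice spacing that boxes require when they refer to dual paths.

Let $\Piv_r(u,v)$ be the event that $u$ and $v$ lie in different clusters of $\omega\setminus\E_r$, both of which meet $\Lambda_r$. This event belongs to $\F_r$ and increases with $r$. On its complement, the edges outside $\E_r$ decide whether $u\cc v$. Given an integer $m\le r/8$, put $\pi(r)=\phi[N_{m,r}\ge2]$.

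We call a family of paths \emph{aligned} in a region if, within that region, the open ones stay in $\{|x_2|\le r/10\}$ and the dual ones in $\{|x_1|\le r/10\}$. We define two events.
\begin{itemize}
\item $\Out_r(u,v)$, for $u,v\notin\Lambda_{2r}$. Outside $\Lambda_r$ there are open paths from $u$ to its left side and from $v$ to its right side, and a dual path from its top to its bottom. These paths are aligned in $\Lambda_{2r}$.
\item $\In_r$. In $\Lambda_r\setminus\Lambda_m$ there are open paths from $\Lambda_m$ to the left and right sides of $\Lambda_r$, and dual paths from $\Lambda_m$ to its top and bottom. These paths are aligned outside $\Lambda_{r/2}$.
\end{itemize}
By planarity, $\Out_r(u,v)\subset\Piv_r(u,v)$ and $\In_r\subset\{N_{m,r}\ge2\}$.

We shall use the following \emph{gluing rule}. Let $W^+$ and $W^-$ be disjoint finite regions, and let the event $B$ be increasing in the edges of $W^+$ and decreasing in those of $W^-$. Let $B'$ require open crossings of some rectangles in $W^+$ and dual crossings of some rectangles in $W^-$. Assume that there are at most $1/\eta$ rectangles, that their sides lie in $[\eta r,r/\eta]$, and that each is at distance at least $\eta r$ from the complement of its region. Then, for $r\ge r(\eta)$,
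\[
\phi[B\cap B']\ge c(\eta)\phi[B].
\]
To see this, condition on the edges outside $W^+$ and add the open crossings, using FKG, Lemma \ref{lem:RSW} and \eqref{eq:mix}. The resulting event is still decreasing in $W^-$, so the dual crossings can be added in the same way.

\begin{lemma}\label{lem:ext}
There is $c_0>0$ such that $\phi[\Out_{r/2}(u,v)]\ge c_0\phi[\Out_r(u,v)]$ and $\phi[\In_{2r}]\ge c_0\phi[\In_r]$. Moreover, if $A$ depends on $\E_{r/2}$, $T\in\F_{4r}$ and $u,v\notin\Lambda_{4r}$, then
\begin{equation}\label{eq:glue}
\phi[A\cap T\cap\Piv_m(u,v)]\ge c_0\,\phi[A\cap\In_r\cap\,T\cap\Out_{2r}(u,v)].
\end{equation}
\end{lemma}
\begin{proof}
For the first bound, take $W^+=\{r/4<|x_1|<2r,\ |x_2|<r/5\}$, and let $W^-$ be its rotation by $\pi/2$. Add open vertical crossings of $\pm[1.4r,1.6r]\times[-r/10,r/10]$, open horizontal crossings of $\pm[r/2,1.6r]\times[-r/20,r/20]$, and the rotated dual crossings. The second bound is analogous. For \eqref{eq:glue}, take $W^+=\{r/2<|x_1|<4r,\ |x_2|<0.3r\}$ and join the inner to the outer paths in the same manner. Then $u$ and $v$ are both connected to $\Lambda_m$, and the dual path, closed up through $\Lambda_m$, separates them.
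\end{proof}

\subsection{Fences}
Let $S$ be a side of $\Lambda_r$. Let $Q$ be a rectangle with side $S$, either outside $\Lambda_r$ and of depth $r$, or inside and of depth $r/2$. We state the definitions for $S=\{r\}\times[-r,r]$ and $Q=[r,2r]\times[-r,r]$. The other seven cases are treated in the same way after a rotation or reflection.

A \emph{crossing} is a simple open or dual path from $\partial Q\setminus S$ to $S$ that otherwise lies in the interior of $Q$. Its endpoint $x\in S$ is its \emph{foot}. A \emph{$Q$-cluster} is an open or dual cluster formed by the edges in the interior of $Q$. A $Q$-cluster that contains a crossing contains a \emph{highest} one, closest to the upper end of $S$. Whether a given path $\gamma$ is the highest crossing of its $Q$-cluster depends only on the edges of $Q$ on or above $\gamma$.

Fix a small $\eta>0$. Call $\gamma$ \emph{regular} if its foot $x$ is at distance at least $\eta r$ from the ends of $S$, and $\gamma$ visits a point at distance at least $\eta^2r$ from $\partial Q$. The \emph{slit} is the horizontal half-line going left from $x$. Remove $\gamma$ and the slit from $x+\Lambda_{\eta r/2}$, and let $D_\gamma$ be the component just below the slit. The \emph{arch} of size $s$ is
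\[
\{y:\ 2s\le|y-x|_\infty\le3s,\ y_1\ge r-s\}.
\]
It has a lower and an upper end on the line $y_1=r-s$, and it is at distance at least $2s$ from the slit. A \emph{fence} of size $s$ is a path of the same type as $\gamma$, inside the arch, that runs through $D_\gamma$ from the lower end to $\gamma$.

Let $G$ be the event that the following hold for all eight rectangles.
\begin{enumerate}
\item[(a)] No open or dual path of diameter at least $r/4$ comes within $\eta r$ of a corner of $\Lambda_r$, and none of diameter at least $\eta r$ stays within $\eta^2r$ of $\partial Q$.
\item[(b)] Every regular highest crossing has a fence of some size in $[\delta r,\delta^{1/2}r]$, and a fence of some size in $[\delta^4r,\delta^2r]$.
\end{enumerate}
This event depends only on the edges in $\Lambda_{3r}\setminus\Lambda_{r/3}$.

\begin{lemma}\label{lem:fence}
For every $\eps>0$ there are $\eta,\delta>0$, with $\delta^{1/2}\le\eta/10$, such that $\phi[G]\ge1-\eps$ for all large $r\le L$.
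\end{lemma}
\begin{proof}
By Lemma \ref{lem:RSW} and \eqref{eq:mix}, (a) fails with probability at most $C\eta^c+C\eta^{-1}e^{-c/\eta}$. Choose $\eta$ to make this less than $\eps/2$.

Each regular crossing traverses one of $C(\eta)$ fixed annuli inside $Q$. Distinct highest crossings lie in distinct $Q$-clusters. Since distinct dual clusters crossing an annulus are separated by open crossings, Lemma \ref{lem:N} bounds the expected number of regular highest crossings, of either type, by $C(\eta)$. It therefore suffices to show that, given that a regular $\gamma$ is a highest crossing, it lacks one of its two fences with probability at most $C\delta^c$.

Let $B$ be the set of edges of $x+\Lambda_{\eta r/2}$ that do not touch the slit, and let $F\subset B$ consist of those in $D_\gamma$. If $\gamma$ is dual, apply these definitions to the dual edges. The event that $\gamma$ is a highest crossing does not depend on $F$, so we may condition on the whole configuration $\psi$ outside $F$.

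Suppose that $\gamma$ is dual. At a vertex incident to $F$ and not on the boundary of $B$, every edge outside $F$ is crossed by $\gamma$, hence closed. So $\phi^\psi_F$ is dominated by the marginal of $\phi^1_B$ on $F$.

Suppose that $\gamma$ is open. Then $\phi^\psi_F$ dominates $\phi^\gamma_F$, where only $\gamma$ is open outside $F$. The edges of $B\setminus F$ meet those of $F$ only on $\gamma$. Opening all of them thus changes only the size of the cluster of $\gamma$, and so changes probabilities by a factor of at most $q$. The resulting measure dominates the marginal of $\phi^0_B$ on $F$.

A path of the type of $\gamma$ that joins the two ends of an arch contains a fence. In both cases, then, the probability of having no fence in a given range of sizes is at most $q$ times the probability, under $\phi^1_B$ or $\phi^0_B$, that no arch in this range is traversed. Each range contains $c\log(1/\delta)$ powers of $4$. By Lemma \ref{lem:RSW} and \eqref{eq:mix}, each of the corresponding arches is traversed with probability at least $c$, given the states of the others. This gives the bound $C\delta^c$.
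\end{proof}

\subsection{The separation inequalities}
\begin{proposition}\label{prop:sep}
For every $\eps>0$ there are $C_\eps$ and $r_\eps$ such that, for $r_\eps\le r\le L$, $u,v\notin\Lambda_{4r}$ and $T\in\F_{4r}$,
\begin{align}
\phi[T\cap\Piv_r(u,v)]&\le\eps\,\phi[\Piv_{4r}(u,v)]+C_\eps\,\phi[T\cap\Out_{r/4}(u,v)],\label{eq:sepout}\\
\pi(r)&\le\eps\,\pi(r/4)+C_\eps\,\phi[\In_{4r}].\label{eq:sepin}
\end{align}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:fence} and \eqref{eq:mix}, we can arrange that $G$ fails with probability at most $\eps$ given $\F_{4r}$, and also given the edges of $\E_{r/4}$. This accounts for the first terms on the right.

Assume that $G\cap\Piv_r(u,v)$ occurs. Take open paths from $u$ and $v$ to $\Lambda_r$, stopped at their first visit. In $\omega\setminus\E_r$, some dual circuit separates $u$ from $v$. By parity, one of its excursions outside $\Lambda_r$ has endpoints that alternate with those of the two open paths. This excursion leaves $\Lambda_{4r}$.

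Each of the four path ends finishes with a crossing of an outer rectangle $Q$. By alternation, these crossings lie in four distinct $Q$-clusters. Replace each by the highest crossing of its $Q$-cluster. This preserves the cyclic order, and the new crossings are regular by (a).

The larger fence of a crossing joins it, within $Q$, to a point of $S$ at least $2\delta r$ below its foot. No crossing from another $Q$-cluster can end between this point and the foot. Hence the four feet $x_1,\dots,x_4$, listed in cyclic order starting with that of $u$, are at mutual distance at least $\delta r$. The smaller fences prolong the four paths, inside the boxes $x_i+\Lambda_{3\delta^2r}$, to points $y_i$ at depth $\delta^4r$ in $\Lambda_r$.

Specify each $y_i$ up to a grid box $b_i$ of side $\delta^4r/10$. There are $C(\delta)$ possibilities. For each of them, fix four disjoint corridors $W_i\subset\Lambda_r$ of width of order $\delta r$. The corridor $W_i$ contains $\Lambda_r\cap(x_i+\Lambda_{3\delta^2r})$ and ends, from $\partial\Lambda_{r/2}$ to $\partial\Lambda_{r/8}$, along a coordinate half-axis. The corridor of $u$ arrives from the left and that of $v$ from the right. The cyclic order makes this possible.

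Let $B$ be the event that $T$ occurs and that there are open paths from $u$ to $b_1$ and from $v$ to $b_3$, and a dual path from $b_2$ to $b_4$, whose parts in $\Lambda_r$ lie in $W_1$, $W_3$ and $W_2\cup W_4$ respectively. The events $B$ cover $T\cap G\cap\Piv_r(u,v)$. Each is increasing in $W_1\cup W_3$ and decreasing in $W_2\cup W_4$. By the gluing rule we may add, at a cost depending only on $\delta$, a small circuit of the appropriate type around each $b_i$ and a path from it along $W_i$. Then $T\cap\Out_{r/4}(u,v)$ occurs. Summing over the possibilities proves \eqref{eq:sepout}.

On $\{N_{m,r}\ge2\}$ there are four alternating open and dual paths from $\Lambda_m$ to $\partial\Lambda_r$. The same construction, with the inner rectangles and with corridors leading outwards, proves \eqref{eq:sepin}.
\end{proof}

\section{Differentiability of the Kert\'esz line}\label{sec:diff}
For $z\in U^-$ define
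\[
I(r)=\sum_{u,v}\phi[\Piv_r(u,v)],\qquad J(r)=\sum_{u,v\notin\Lambda_{2r}}\phi[\Out_r(u,v)]\le I(r).
\]
Taking $u=0$ shows that $I(r)\ge\chi-1\ge c\chi$. On $\Piv_r(u,v)$, both points are connected to $\Lambda_r$. So, by Lemma \ref{lem:RSW},
\begin{equation}\label{eq:crude}
I(r)\le|\Lambda_r|^2\phi[|C_0|^2]\le Cr^4L^4,\qquad\sum_{u\in\Lambda_R}\sum_v\phi[\Piv_r(u,v)]\le CR^4\chi\quad(r\le R).
\end{equation}

\subsection{Estimates on pivotal boxes}
\begin{lemma}\label{lem:I}
There is $m_0$ such that $I(r)\le Cr^CI(m_0)$ for all $r\ge m_0$, and
\begin{equation}\label{eq:IJ}
I(r)\le CJ(r/4)+Cr^8\chi\qquad\text{for dyadic }r\in[m_0,L].
\end{equation}
\end{lemma}
\begin{proof}
Take $\eps=\frac12\min(c_0^2,4^{-8})$ and a large dyadic $m_0\ge r_\eps$. Let $r_k=4^kr$, and let $\ell$ be the first index with $r_\ell>L$. For $k<\ell$, \eqref{eq:sepout} and \eqref{eq:crude} give
\[
I(r_k)\le\eps I(r_{k+1})+C_\eps J(r_k/4)+Cr_k^4\chi.
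\]
By Lemma \ref{lem:ext}, $J(r_k/4)\le c_0^{-2k}J(r/4)$, and by \eqref{eq:crude}, $I(r_\ell)\le Cr_\ell^8$. Iterating proves \eqref{eq:IJ}. Lemma \ref{lem:ext} also gives $J(r/4)\le Cr^CJ(m_0/4)$, which proves the first claim for $r\le L$. For $r>L$ it follows from \eqref{eq:crude}.
\end{proof}

Define $h^i_{m_0}=f^i-\phi[f^i|\F_{m_0}]$, and $h^i_m=\phi[f^i|\F_{m-1}]-\phi[f^i|\F_m]$ for $m>m_0$. These functions are continuous in $(z,\omega)$. By \eqref{eq:mix}, $|h_m^i|\le Ce^{-c\sqrt m}$, and their sum is $f^i-\phi[f^i]$. Now $\phi[h^i_m|\F_m]=0$, and $\id_{u\cc v}$ is $\F_m$-measurable off $\Piv_m(u,v)$. So \eqref{eq:dchi} becomes
\begin{equation}\label{eq:series}
\partial_i\chi=\sum_{m\ge m_0}I(m)\,\mu^m_z\big[h^i_m\id_{u\cc v}\big],
\end{equation}
where $\mu^m_z$ is the probability measure on triples $(\omega,u,v)$ given by $\id_{\Piv_m(u,v)}\,\phi_z(d\omega)/I(m)$. We claim that
\begin{equation}\label{eq:comp}
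cI(m_0)\le\partial_p\chi\le CI(m_0).
\end{equation}
The upper bound follows from \eqref{eq:series} and Lemma \ref{lem:I}. For the lower bound, \eqref{eq:cov} and finite energy give
\[
\sum_{e\in\E_{m_0}}\Cov(\omega_e,\id_{u\cc v})\ge c\sum_{e\in\E_{m_0}}\phi[e\text{ is pivotal for }u\cc v]\ge c'\phi[\Piv_{m_0}(u,v)].
\]
After summing over $u$ and $v$, all edges contribute equally on the left, and \eqref{eq:comp} follows.

Fix $m\ge m_0$; constants may now depend on $m$. By \eqref{eq:comp}, Lemma \ref{lem:chi} and \eqref{eq:crude}, as $z\to z_0$,
\begin{equation}\label{eq:far}
\chi/I(m)\to0,\qquad\mu^m_z[u\in\Lambda_R\text{ or }v\in\Lambda_R]\to0\quad\text{for every }R.
\end{equation}
From here on, $\pi$ is evaluated at $z_0$.

\begin{lemma}\label{lem:QM}
For all large dyadic $r$,
\[
r^{-C}\le\pi(r/4)\le C\phi_{z_0}[\In_r]\le C\pi(r),\qquad\limsup_{z\to z_0}\frac{I(r)}{I(m)}\le\frac C{\pi(r)}.
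\]
\end{lemma}
\begin{proof}
Recall that $L(z_0)=\infty$. Iterate \eqref{eq:sepin} with $\eps=c_0^2/2$ down to a fixed scale, in $\ell$ steps. At that scale $\In$ has positive probability, by finite energy. So Lemma \ref{lem:ext} gives $\phi[\In_{4r}]\ge c\,c_0^{2\ell}$ and
\[
\pi(r)\le C_\eps\sum_{k<\ell}\eps^kc_0^{-2k}\phi[\In_{4r}]+\eps^\ell\le C\phi[\In_{4r}].
\]
This proves the first chain of inequalities. In particular, the error in \eqref{eq:mix} is negligible compared with $\phi[\In_r]$. For $z$ close to $z_0$, \eqref{eq:glue} and \eqref{eq:IJ} therefore yield
\[
I(m)\ge c\pi(r)J(2r)\ge c\pi(r)\big(cI(8r)-Cr^8\chi\big).
\]
We conclude by \eqref{eq:far}, since $I(r)\le I(8r)$.
\end{proof}

\subsection{The configuration seen from a pivotal box}
\begin{proposition}\label{prop:limit}
As $z\to z_0$, the law of $\omega$ under $\mu^m_z$ converges weakly. Moreover, for every $r\ge m$,
\begin{equation}\label{eq:two}
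\lim_{R\to\infty}\ \limsup_{z\to z_0}\ \mu^m_z[N_{r,R}\ne2]=0,
\end{equation}
where $R$ runs through powers of $2$.
\end{proposition}
\begin{proof}
\emph{Step 1: two crossing clusters.} If $u,v\notin\Lambda_{2R}$, then $\Piv_m(u,v)$ implies both $N_{r,R}\ge2$ and $\Piv_{2R}(u,v)$. By \eqref{eq:far}, \eqref{eq:mix} and Lemma \ref{lem:QM}, the $\limsup$ in \eqref{eq:two} is at most
\[
C\big(\phi_{z_0}[N_{r,R}\ge3]+R^2e^{-c\sqrt R}\big)/\pi(R).
\]
On $\{N_{r,R}\ge2\}$, close the edges of $\E_r$, and then open them one by one until two crossing clusters are about to merge. The endpoints of the next edge lie in distinct clusters of $\Lambda_R$ that both reach $\partial\Lambda_R$. By finite energy and translation invariance, $\phi_{z_0}[N_{r,R}\ge2]\le C(r)\pi(R/2)$. Lemmas \ref{lem:N} and \ref{lem:QM} now give \eqref{eq:two}.

\emph{Step 2: all limit points have the same conditional laws.} On $\{N_{r,R}=2\}$, let $\mathcal H$ be the event that, in $\omega\cap(\E_R\setminus\E_m)$, the two crossing clusters are both connected to $\Lambda_m$ but not to each other. Let $u,v\notin\Lambda_R$. On $\Piv_r(u,v)\cap\{N_{r,R}=2\}$, one crossing cluster is attached to $u$ and the other to $v$. The edges outside $\E_R$ then create no further connections between vertices of $\Lambda_r$. Hence
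\begin{equation}\label{eq:H}
\Piv_m(u,v)=\Piv_r(u,v)\cap\mathcal H\qquad\text{on }\{N_{r,R}=2\}.
\end{equation}
So, under $\mu^m_z$ and on this event, the law of the edges of $\E_r$ given $u$, $v$ and $\F_r$ is $\phi^\omega_{\E_r}[\,\cdot\,|\mathcal H]$. This kernel is continuous in $(z,\omega)$ on the local event that $N_{r,R}=2$ and $\mathcal H$ is possible.

Let $\nu$ be any limit point of the laws of $\omega$. By \eqref{eq:far}, the same kernel, at $z_0$, gives the conditional law of $\nu$ on $\{N_{r,R}=2\}$. By \eqref{eq:two}, this event occurs $\nu$-a.s.\ for some $R$. Using the first such $R$, we obtain an $\F_r$-measurable kernel $k_r$ which is a version of $\nu[\,\cdot\,|\F_r]$ for every limit point $\nu$. For local $A$, reverse martingale convergence gives
\[
\nu[A]=\nu\Big[\limsup_{r\to\infty}k_r(A)\Big].
\]
The integrand is tail measurable and does not depend on $\nu$. It remains to show that all limit points agree on tail events.

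\emph{Step 3: a common lower bound.} Fix $\eps>0$ and a large dyadic $r\ge r_\eps$. Let $A$ depend on $\E_{r/2}$, let $T\in\F_{32r}$ be local, and put
\[
X_z=\frac{\pi(r)}{I(m)}\sum_{u,v\notin\Lambda_{32r}}\phi_z[T\cap\Out_{2r}(u,v)].
\]
For such $u$ and $v$, the event $\Piv_m(u,v)$ implies $N_{m,r}\ge2$ and $\Piv_{8r}(u,v)$. For $z$ close to $z_0$, \eqref{eq:mix} therefore gives
\[
\phi_z[T\cap\Piv_m(u,v)]\le2\pi(r)\,\phi_z[T\cap\Piv_{8r}(u,v)].
\]
Apply \eqref{eq:sepout} at scale $8r$, sum over $u$ and $v$, and use Lemma \ref{lem:QM} and \eqref{eq:far}. As $z\to z_0$, we get
\[
\mu^m_z[T]\le C_2\eps+2C_\eps X_z+o(1),
\]
with $C_2$ independent of $\eps$ and $r$. In the other direction, \eqref{eq:glue} and \eqref{eq:mix} give
\[
\mu^m_z[A\cap T]\ge c_0X_z\,\frac{\phi_z[A\cap\In_r]-Cr^2e^{-c\sqrt r}}{\pi(r)}.
\]
Write $\nu^*_r=\phi_{z_0}[\,\cdot\,|\In_r]$. By Lemma \ref{lem:QM}, there are $c_\eps>0$ and $\eta_r\to0$ such that every limit point $\nu$ satisfies
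\begin{equation}\label{eq:doeblin}
\nu[A\cap T]\ge c_\eps\,(\nu[T]-C_2\eps)_+\,(\nu_r^*[A]-\eta_r)_+.
\end{equation}
By approximation, this holds for all $T\in\F_{32r}$.

\emph{Step 4: tail events.} Fix a subsequential limit $\nu^*$ of the measures $\nu_r^*$. Let $T$ be a tail event with $\nu[T]>0$. Take $\eps=\nu[T]/(2C_2)$ in \eqref{eq:doeblin} and let $r\to\infty$. This gives $c>0$ such that $\nu[A\cap T]\ge c\,\nu^*[A]$ for all local $A$, and hence for all events $A$. The choice $A=T^c$ shows that $\nu^*[T]=1$. Applying this to both $T$ and $T^c$, we see that $\nu[T]=\nu^*[T]\in\{0,1\}$ for every tail event. By Step 2, the limit point is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
It remains to show that $p_K$ is $C^1$ on $V$. Under $\mu^m_z$, suppose that $u,v\notin\Lambda_R$ and $N_{m,R}=2$. Then, as in \eqref{eq:H}, both $\{u\cc v\}$ and $\Piv_{m_0}(u,v)$ coincide with local events that do not involve $u$ or $v$. By Proposition \ref{prop:limit}, \eqref{eq:far} and the continuity of $h^i_m$, the quantities
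\[
\mu^m_z[h^i_m\id_{u\cc v}]\qquad\text{and}\qquad\frac{I(m_0)}{I(m)}=\mu^m_z[\Piv_{m_0}(u,v)]
\]
converge as $z\to z_0$. The second limit is positive by Lemma \ref{lem:I}.

Divide \eqref{eq:series} by $I(m_0)$. Its $m$-th term is then at most $Cm^Ce^{-c\sqrt m}$ in absolute value, so $\partial_i\chi/I(m_0)$ converges by dominated convergence. For $i=p$ the limit is positive, by \eqref{eq:comp}. Hence
\[
\sigma=\frac{(\partial_q\chi,\partial_t\chi)}{\partial_p\chi}
\]
has a limit at $z_0$. Since $y_0\in V$ was arbitrary, $\sigma$ extends continuously to the compact closure of $U^-$.

By Lemmas \ref{lem:RSW} and \ref{lem:chi}, $\chi$ increases strictly to infinity as $p\uparrow p_K(y)$. For large $n$, the level set $\{\chi=n\}$ is therefore the graph of a $C^1$ function $p_n$ on $V$, with $\nabla p_n(y)=-\sigma(p_n(y),y)$. By Dini's theorem, $p_n\uparrow p_K$ uniformly. So the gradients converge uniformly too, and $p_K$ is $C^1$ with
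\begin{equation}\label{eq:tangent}
\nabla p_K(y)=-\sigma(p_K(y),y).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ising}]
Part i) combines Theorems \ref{thm:slope} and \ref{thm:C1}. For ii), note that at $t=0$ the measure is Bernoulli percolation, $p_K=\frac12$ \cite{Kes80}, and $f^t=(q-1)\id_{|C_0|=1}$. Compute the limit in \eqref{eq:tangent} along $t=0$. By \eqref{eq:dchi}, this gives $\partial_tp_K(q,0)=\lambda(q-1)$ with $\lambda$ independent of $q$. Theorem \ref{thm:slope} shows that $\lambda>0$.
\end{proof}

\section{Outlook}\label{sec:out}
\subsection*{The remaining planar parameters}
For $q\le4$ one expects no thermodynamic transition in a positive field. Then $\mathcal O$ should contain $[1,4]\times[0,1)$, and Theorem \ref{thm:C1} would apply throughout. We have verified the mixing condition only in the cases stated. For $q>4$, the first order part of the line lies outside $\mathcal O$, and differentiability at its endpoint needs a different argument.

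\subsection*{Higher dimensions}
The cusp on the complete graph \cite{BGRW} suggests that differentiability fails on $\Z^d$ when $d$ and $q$ are large. Lipschitz continuity would then be the best regularity that holds in general. We have not proved that such a cusp exists.

\subsection*{Zero field}
Corollary \ref{cor:lip} excludes a vertical tangent of $p\mapsto h_c(p,q)$ at $p_c(q,0)$ for every $d$ and $q>1$. When the transition at zero field is continuous, $h_c$ should vanish faster than linearly. The planar Ising asymptotics with exponent $15/8$ conjectured in \cite{HK} are not addressed here.

\begin{thebibliography}{99}
\bibitem{Gri06} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.
\bibitem{Ker} J. Kert\'esz. Existence of weak singularities when going around the liquid-gas critical point. \emph{Physica A} 161, 1989.
\bibitem{BGLRS} Ph. Blanchard, D. Gandolfo, L. Laanait, J. Ruiz and H. Satz. On the Kert\'esz line: thermodynamic versus geometric criticality. \emph{J. Phys. A} 41, 2008. arXiv:0711.1148.
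\bibitem{RW} J. Ruiz and M. Wouts. On the Kert\'esz line: some rigorous bounds. \emph{J. Math. Phys.} 49, 2008.
\bibitem{CJN} F. Camia, J. Jiang and C. M. Newman. A note on exponential decay in the random field Ising model. \emph{J. Stat. Phys.} 173, 2018.
\bibitem{HK} U. T. Hansen and F. R. Klausen. Strict monotonicity, continuity and bounds on the Kert\'esz line for the random-cluster model on $\Z^d$. arXiv:2206.07033, 2022.
\bibitem{AG} M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63, 1991.
\bibitem{Gri95} G. Grimmett. Comparison and disjoint-occurrence inequalities for random-cluster models. \emph{J. Stat. Phys.} 78, 1995.
\bibitem{HM} O. Henry and P. M\"orters. Sharp phase transition for percolation with short-range dependencies. arXiv:2607.14993, 2026.
\bibitem{BGRW} Ph. Blanchard, D. Gandolfo, J. Ruiz and M. Wouts. Thermodynamic versus topological phase transitions: cusp in the Kert\'esz line. arXiv:0803.1921, 2008.
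\bibitem{Kes86} H. Kesten. The incipient infinite cluster in two-dimensional percolation. \emph{Probab. Theory Related Fields} 73, 1986.
\bibitem{GPS} C. Garban, G. Pete and O. Schramm. Pivotal, cluster, and interface measures for critical planar percolation. \emph{J. Amer. Math. Soc.} 26, 2013.
\bibitem{Bef} V. Beffara. Is critical 2D percolation universal? In \emph{In and Out of Equilibrium 2}, Birkh\"auser, 2008.
\bibitem{Kes87} H. Kesten. Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109, 1987.
\bibitem{Nol} P. Nolin. Near-critical percolation in two dimensions. \emph{Electron. J. Probab.} 13, 2008.
\bibitem{HTZ} Y. Higuchi, M. Takei and Y. Zhang. Scaling relations for two-dimensional Ising percolation. \emph{J. Stat. Phys.} 148, 2012.
\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion. Sharp phase transition for random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189, 2019.
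\bibitem{KST} L. K\"ohler-Schindler and V. Tassion. Crossing probabilities for planar percolation. \emph{Duke Math. J.} 172, 2023.
\bibitem{DSS} J. Ding, J. Song and R. Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields} 186, 2023.
\bibitem{ABF} M. Aizenman, D. J. Barsky and R. Fern\'andez. The phase transition in a general class of Ising-type models is sharp. \emph{J. Stat. Phys.} 47, 1987.
\bibitem{MO} F. Martinelli and E. Olivieri. Approach to equilibrium of Glauber dynamics in the one phase region. I. The attractive case. \emph{Comm. Math. Phys.} 161, 1994.
\bibitem{Kes80} H. Kesten. The critical probability of bond percolation on the square lattice equals $1/2$. \emph{Comm. Math. Phys.} 74, 1980.
\end{thebibliography}

\end{document}
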